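\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\norm[1]{\left\lVert#1\right\rVert_{\mathbb{TV}}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\Tb}{\overline{T}}
\newcommand{\OP}{O_{\mathbb{P}}}

\title[Abrupt Convergence for Arbitrary Potentials]{A Characterization of Abrupt Convergence for Small Perturbations of One Dimensional Dynamical Systems}
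\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cut-off Phenomenon, Total Variation Distance, Small Noise, Hitting Times, Degenerate Potentials.}

\begin{document}

\begin{abstract}
We determine when the diffusion $dx_t=-V'(x_t)dt+\sqrt{\e}\,dW_t$ has a total variation cut-off as $\e\to0$. For every confining potential of class $\mathcal C^1$ and every non-critical initial condition, we give a necessary and sufficient condition for cut-off and find all admissible cut-off times and windows. No convexity, non-degeneracy or growth rate is assumed. For a symmetric well, let $\ell_k$ be the length of the part of the descent where $k\e\le V<(k+1)\e$. Then cut-off holds if and only if $\|\ell\|_\infty=o(\|\ell\|_2)$, the optimal window is $\|\ell\|_4^2/\e$, and the profile is the normal tail if and only if $\|\ell\|_\infty=o(\|\ell\|_4)$. We also decide which asymptotically quadratic wells have the profile and window of the Ornstein--Uhlenbeck process. In particular, cut-off can occur at a degenerate minimum.
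\end{abstract}
\maketitle

\section{Introduction}

A gradient flow on the line perturbed by a weak white noise converges in law to a Gibbs measure. G. Barrera \& M. Jara \cite{BJ} proved that this convergence becomes abrupt as the noise vanishes, provided that the potential is of class $\mathcal C^3$ and satisfies $V''\ge\delta>0$. They also computed the time, the window and the shape of the transition. This is an instance of the \emph{cut-off phenomenon}, named by D. Aldous \& P. Diaconis \cite{AD} in their study of card shuffling. Our purpose is to replace these hypotheses by a necessary and sufficient condition.

The result of \cite{BJ} has been extended to strongly coercive vector fields in $\R^d$ \cite{BJ2}, to L\'evy noise \cite{BHP} and to underdamped dynamics \cite{LRS}, always for a hyperbolic attractor. In the other direction, G. Barrera, C. da Costa \& M. Jara \cite{BCJ} showed that there is no cut-off for even convex potentials with $V'(x)\sim Cx^{1+\alpha}$ as $x\downarrow0$, where $\alpha>0$. B. Avelin \& G. Barrera \cite{AB} treated monomial potentials for a truncated $\chi^2$ distance. General sufficient conditions in terms of Poincar\'e constants are due to J. Salez \cite{S} for convex potentials, to F. Pedrotti \cite{P} for Lipschitz perturbations of strongly convex potentials, and to F. Pedrotti \& J. Salez \cite{PS} for general Markov processes. These works leave open which potentials produce a cut-off.

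We answer this question in dimension one. For analytic potentials, cut-off occurs exactly when the flow converges to a non-degenerate minimum which is the only global minimum. In general, however, hyperbolicity is not the dividing line. An even convex potential has cut-off exactly when the time which the flow needs to reach $x$ is slowly varying as $x\to0$, and this allows $V''(0)=0$. There is even a $\mathcal C^3$ potential with a single critical point and $V(x)\sim x^6$ which has profile cut-off, although $x^6$ has no cut-off.

We work with hitting times instead of a linearization. This approach comes from birth and death chains; see P. Diaconis \& L. Saloff-Coste \cite{DS}, J. Ding, E. Lubetzky \& Y. Peres \cite{DLP}, J. Barrera, O. Bertoncini \& R. Fern\'andez \cite{BBF}, and, for general reversible chains, \cite{BaHP}, \cite{H}. The closest work is that of G.-Y. Chen \& L. Saloff-Coste \cite{CS}, who characterize cut-off from the worst state, or from an end point, through means and variances of hitting times. Theorem \ref{general} is a counterpart of their criterion. Here the process starts at an interior point with an arbitrary landscape behind it, and we have to show that this landscape can be discarded. Theorems \ref{well} and \ref{shift} then express the answer through the level sets of $V$ and give profiles.

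We use the three levels of cut-off of J. Barrera \& B. Ycart \cite{BY}. Let $d_\e(t)$ be the total variation distance to equilibrium of the $\e$-th process at time $t$. It is non-increasing in $t$, and we put $d_\e(t)=1$ for $t\le 0$. The numbers $t_\e$ and $w_\e$ are positive, and unspecified limits are taken as $\e\to0$.

\begin{definition}[Cut-Off]
There is cut-off at $t_\e$ if $d_\e(ct_\e)\to1$ for every $c<1$ and $d_\e(ct_\e)\to0$ for every $c>1$.
\end{definition}

\begin{definition}[Window Cut-Off]
There is window cut-off at $(t_\e,w_\e)$ if $w_\e=o(t_\e)$,
\[
\lim_{c\to\infty}\liminf_{\e\to0}d_\e(t_\e-cw_\e)=1\quad\text{and}\quad
\lim_{c\to\infty}\limsup_{\e\to0}d_\e(t_\e+cw_\e)=0.
\]
\end{definition}

\begin{definition}[Profile Cut-Off]
There is profile cut-off at $(t_\e,w_\e)$ with profile $G$ if there is window cut-off and $d_\e(t_\e+bw_\e)\to G(b)$ for every $b\in\R$.
\end{definition}

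We do not require $t_\e\to\infty$. In our model this is automatic when $V'$ is locally Lipschitz, since the flow then cannot reach a critical point in finite time.

Section \ref{results} introduces the model and states the theorems. Section \ref{reflected} studies the hitting times of a reflected process. Section \ref{gencase} compares them with those of the true process and proves the general criterion. Section \ref{onewell} treats a single well, and Section \ref{applications} treats convex and multi-well potentials and gives examples. Appendix \ref{apA} contains two facts on the total variation distance, Appendix \ref{apB} the deterministic estimates, and Appendix \ref{apC} some standard tools.

\section{Stochastic Perturbations: Arbitrary Potentials}\label{results}

We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. We write $X_\e=\OP(w_\e)$ if $\limsup_{\e\to0}\PP(|X_\e|>cw_\e)\to0$ as $c\to\infty$. The letter $Z$ denotes a random variable with law $\N(0,1)$. Positive constants $c,C$ do not depend on $\e$ and may change from line to line.

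\begin{definition}[Confining Potential]
A function $V\in\mathcal C^1(\R)$ is confining if $e^{-2V/\e}$ is integrable for all small $\e>0$ and the probability measures $\mu^\e(dx)\propto e^{-2V(x)/\e}dx$ are tight as $\e\to0$.
\end{definition}

This holds, for instance, if $V(x)\to\infty$ as $|x|\to\infty$ and $e^{-cV}$ is integrable for some $c$. Throughout the paper $V$ is confining and $x_0$ is a fixed point of $\R$ with $V'(x_0)\ne0$. Changing $x$ into $-x$ if necessary, we assume that $V'(x_0)>0$. Consider
\begin{equation}\label{sde}
dx^\e_t=-V'(x^\e_t)dt+\sqrt\e\,dW_t,\qquad x^\e_0=x_0.
\end{equation}
The scale and speed densities of \eqref{sde} are
\[
s(u):=e^{2V(u)/\e},\qquad m(v):=\tfrac2\e e^{-2V(v)/\e}.
\]
Since $m$ is integrable, the Cauchy--Schwarz inequality shows that $s$ has infinite integral on each half-line. Hence \eqref{sde} has a solution, unique in law, which is recurrent and has stationary law $\mu^\e$; see \cite[Section 5.5]{KS}. We set $d_\e(t):=\norm{\PP(x^\e_t\in\cdot)-\mu^\e}$.

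For $0<p<1$, let $q_\e(p)$ be the point with $\mu^\e((-\infty,q_\e(p)])=p$. For $y<x_0$ define
\[
H_\e(y):=\int\limits_{y<u<v<x_0}s(u)m(v)\,du\,dv,\qquad
\Sigma_\e(y)^2:=\int\limits_{D(y)}s(u_1)s(u_2)m(v_1)m(v_2)\,du\,dv,
\]
where $D(y)$ is the subset of $(y,x_0)^4$ on which $\max(u_1,u_2)<\min(v_1,v_2)$. For $y\ge x_0$ we put $H_\e(y)=\Sigma_\e(y)=0$. Both functions are non-increasing.

\begin{theorem}[General Case]\label{general}
Let $V$ be a confining potential.
\begin{itemize}
\item[$i)$] If $w_\e=o(t_\e)$, there is window cut-off at $(t_\e,w_\e)$ if and only if
\begin{equation}\label{crit}
|H_\e(q_\e(p))-t_\e|+\Sigma_\e(q_\e(p))=O(w_\e)\quad\text{for every }p\in(0,1).
\end{equation}
\item[$ii)$] There is cut-off at $t_\e$ if and only if the left side of \eqref{crit} is $o(t_\e)$ for every $p\in(0,1)$.
\end{itemize}
\end{theorem}

The criterion takes a geometric form when $x_0$ lies in a well which carries the Gibbs measure.

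\begin{definition}[Well]
We say that $V$ is a well if $V(0)=0$, $x_0>0$, and for some $\rho>0$ we have $xV'(x)\ge0$ on $[-\rho,x_0]$ and $\mu^\e([-\rho,x_0])\to1$.
\end{definition}

Every confining potential with $V(0)=0$ whose only critical point is $0$ is a well. For a well and an integer $k\geq0$, let $a_k$ be the first point of $[0,x_0]$ at which $V\ge k\e$, with $a_k=x_0$ if there is none. We call $[a_k,a_{k+1}]$ the $k$-th \emph{shell} and put
\[
\ell_k:=a_{k+1}-a_k,\qquad \|\ell\|_r:=\Big(\sum_{k\geq0}\ell_k^r\Big)^{1/r},\qquad\|\ell\|_\infty:=\max_{k\ge0}\ell_k.
\]
These quantities depend on $\e$. By Lemma \ref{shells},
\begin{equation}\label{orders}
H_\e(0)=\frac1\e\int_0^{x_0}\!\!\int_0^{x_0}e^{-2|V(u)-V(v)|/\e}du\,dv\asymp\frac{\|\ell\|_2^2}{\e},
\qquad \Sigma_\e(0)\asymp\frac{\|\ell\|_4^2}{\e}.
\end{equation}

\begin{theorem}[One Well]\label{well}
Let $V$ be a well. Each condition below is required for every $p\in(0,1)$.
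\begin{itemize}
\item[$i)$] There is cut-off if and only if $\|\ell\|_\infty+|q_\e(p)|=o(\|\ell\|_2)$. In that case it occurs at $H_\e(0)$.
\item[$ii)$] If $w_\e=o(t_\e)$, there is window cut-off at $(t_\e,w_\e)$ if and only if
\[
|t_\e-H_\e(0)|+\frac{\|\ell\|_4^2+q_\e(p)^2}{\e}=O(w_\e).
\]
\item[$iii)$] If $\|\ell\|_\infty+|q_\e(p)|=o(\|\ell\|_4)$, there is profile cut-off at $(H_\e(0),\Sigma_\e(0))$ with profile $b\mapsto\PP(Z>b)$.
\item[$iv)$] If $V$ is even, the terms with $q_\e(p)$ can be deleted from $i)$--$iii)$. Moreover, $\|\ell\|_\infty=o(\|\ell\|_4)$ is then necessary for the profile $\PP(Z>b)$, whatever the time and the window.
\end{itemize}
\end{theorem}

We turn to the profile found in \cite{BJ}, which up to a translation is
\[
G(b):=\norm{\N(e^{-b},1)-\N(0,1)}.
\]
We call a well \emph{asymptotically quadratic} if $V>0$ on $(0,x_0]$ and
\begin{equation}\label{Q}
\lim_{x\downarrow0}\frac{V(zx)}{V(x)}=z^2\quad\text{for every }z\in\R.
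\end{equation}
This allows logarithmic corrections to $x^2$. For such a well, let $\sigma_\e$ be the smallest positive solution of $V(\sigma_\e)=\e/4$.

\begin{theorem}[Asymptotically Quadratic Wells]\label{shift}
Let $V$ be an asymptotically quadratic well and let $w_\e:=2\sigma_\e^2/\e$. There is profile cut-off at $(t_\e,w_\e)$ with profile $G$, for some $t_\e$, if and only if
\begin{equation}\label{L}
\lim_{K\to\infty}\limsup_{\e\to0}\ \sigma_\e^{-4}\sum_{k\ge K}\ell_k^4=0.
\end{equation}
In that case one can take $t_\e=H_\e(0)-c_0w_\e$, where $c_0=(\gamma+\ln2)/2$ and $\gamma$ is Euler's constant.
\end{theorem}

Let $\psi_t$ be the solution of $d\psi_t=-V'(\psi_t)dt$ with $\psi_0=x_0$. If $V'>0$ on $[y,x_0]$, it reaches $y$ at the time
\[
\tau(y):=\int_y^{x_0}\frac{dx}{V'(x)}.
\]

\begin{corollary}[Deterministic Cut-Off Time]\label{det}
Let $V$ be a well which satisfies one of the following:
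\begin{itemize}
\item[$a)$] $V'$ is Lipschitz and positive on $(0,x_0]$, and $V''(0)$ exists and is positive.
\item[$b)$] $V$ is asymptotically quadratic, and convex on $[0,x_0]$.
\end{itemize}
Then there is profile cut-off at $(\tau(\sigma_\e),2\sigma_\e^2/\e)$ with profile $G$.
\end{corollary}

\begin{remark}
Case $a)$ contains \cite[Theorem 2.1]{BJ}. Indeed, with $\lambda=V''(0)$ we have $\sigma_\e^2\sim\e/(2\lambda)$. If $e^{\lambda t}\psi_t\to\tilde c$, then $\tau(\sigma_\e)=\frac1{2\lambda}\ln\frac{2\lambda}\e+\frac1\lambda\ln\tilde c+o(1)$. Changes of time of order $o(w_\e)$ do not matter, because $d_\e$ is monotone and $G$ is continuous.
\end{remark}

\begin{remark}
The description of cut-off times and windows is complete. The description of profiles is not: we treat the two profiles above and do not classify the others. Initial conditions at critical points are not considered.
\end{remark}

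We prove Theorem \ref{general} at the end of Section \ref{gencase}, and the other statements in Section \ref{onewell}. In the proofs we often omit the subscript $\e$ from $H$, $\Sigma$, $q$, $\sigma$ and $w$.

\section{The Reflected Case}\label{reflected}

Let $T_y$ be the first time at which $x^\e$ hits $y$. We write $\PP_z$ and $\E_z$ when the process starts from $z$ instead of $x_0$. For $y\le x_0$ and $R\in\{x_0,+\infty\}$ put
\[
T^R_y:=\int_0^{T_y}\mathbf 1_{\{x^\e_t<R\}}dt,\qquad \Tb_y:=T^{x_0}_y.
\]
Thus $T^\infty_y=T_y$, while $\Tb_y$ is the hitting time of $y$ for the process reflected at $x_0$.

We recall the classical formula for their Laplace transforms \cite[Chapters 4 and 5]{IM}. For $\theta>0$ there is a positive non-increasing function $\phi_\theta$, with $\phi_\theta(x_0)=1$, such that
\[
\E_z\big[e^{-\theta T^R_y}\big]=\frac{\phi_\theta(z)}{\phi_\theta(y)}\quad(y\le z),\qquad
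(\phi_\theta'/s)'=\theta\phi_\theta\,m\,\mathbf 1_{(-\infty,R)}.
\]
The monotone function $\phi'_\theta/s$ tends to $0$ at $+\infty$, since $\phi_\theta$ is bounded there and $\int^\infty s=\infty$. Integrating twice, we get
\begin{equation}\label{volterra}
\phi_\theta(y)=\phi_\theta(z)+\theta\int_y^zs(u)\int_u^R\phi_\theta(v)m(v)\,dv\,du,\qquad y\le z\le x_0.
\end{equation}

The representation in the next lemma is known; see J. Kent \cite{K}. We include its proof in order to identify the first two moments.

\begin{lemma}[Reflected Hitting Times]\label{refl}
Let $y<x_0$, possibly depending on $\e$.
\begin{itemize}
\item[$i)$] $\Tb_y$ has the law of $\sum_j\beta_jE_j$, where $\beta_1\ge\beta_2\ge\dots>0$ and the $E_j$ are independent exponential variables of mean one. Its mean is $H(y)$ and its variance is $\Sigma(y)^2$.
\item[$ii)$] We have $B\le\beta_1\le4B$, where $B:=\sup_{y<z<x_0}\int_y^zs\int_z^{x_0}m$.
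\item[$iii)$] If $\Tb{}'_y$ is an independent copy of $\Tb_y$, then $\PP(|\Tb_y-\Tb{}'_y|\ge\Sigma(y))\ge1/24$.
\item[$iv)$] $\Tb_y-t_\e=\OP(w_\e)$ if and only if $|H(y)-t_\e|+\Sigma(y)=O(w_\e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating \eqref{volterra} with $z=R=x_0$ gives $\phi_\theta(y)=1+\sum_{n\ge1}c_n\theta^n$, where
\[
c_n=\int\limits_{y<u_1<v_1<\dots<u_n<v_n<x_0}\ \prod_{i=1}^ns(u_i)m(v_i)\,du\,dv\le\frac{C(\e,y)^n}{(2n)!}.
\]
So $\theta\mapsto\phi_\theta(y)$ is entire of order at most $1/2$. It vanishes at $\theta$ exactly when $(\phi'/s)'=\theta\phi m$ has a non-zero solution with $\phi(y)=\phi'(x_0)=0$. In that case $\theta\int_y^{x_0}|\phi|^2m=-\int_y^{x_0}|\phi'|^2/s$, so $\theta<0$. Hadamard's theorem yields $\phi_\theta(y)=\prod_j(1+\beta_j\theta)$, which is the stated representation.

The mean is $c_1=H(y)$ and the variance is $\sum_j\beta_j^2=c_1^2-2c_2$. Now $c_1^2$ is an integral over all pairs of intervals $(u_1,v_1)$, $(u_2,v_2)$, and $2c_2$ is the integral over the disjoint pairs. The remaining pairs form $D(y)$. This proves $i)$.

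The number $1/\beta_1$ is the lowest eigenvalue of the boundary problem above, that is, the minimum of $\int (f'^2/s)\big/\int f^2m$ over $f$ with $f(y)=0$. So $ii)$ is Theorem \ref{hardy}.

The fourth central moment of $\Tb_y$ is $3\Sigma^4+6\sum_j\beta_j^4\le9\Sigma^4$. Hence $\Delta=\Tb_y-\Tb{}'_y$ satisfies $\E\Delta^2=2\Sigma^2$ and $\E\Delta^4\le24\Sigma^4$. The Paley--Zygmund inequality for $\Delta^2$ gives $iii)$.

In $iv)$, the ``if'' part is Chebyshev's inequality. Conversely, $iii)$ gives $\Sigma(y)=O(w)$. Then $\Tb_y-H(y)=\OP(w)$, and therefore $H(y)-t_\e=O(w)$.
\end{proof}

The following proposition says that the time needed to cross a barrier is never concentrated, with or without reflection. No assumption is made on the number of critical points, and the proof does not use the sign of $V'(x_0)$.

\begin{proposition}[Barriers]\label{barrier}
Suppose that $V$ fails to be non-decreasing on $[a,x_0]$. Let $y_\e\le a$ be bounded, and let $T$ be $T_{y_\e}$ or $\Tb_{y_\e}$. Then there is no sequence $\e\to0$ along which
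\[
\PP(T\le t_\e/2)\to0\quad\text{and}\quad\liminf\PP(T\le2t_\e)>0.
\]
\end{proposition}

\begin{proof}
Suppose that there is such a sequence, and put $\theta=1/t_\e$. Then $\E e^{-\theta T}\ge\alpha$ eventually, for some $\alpha>0$. Choose $u<v$ in $[a,x_0]$ with $D:=V(u)-V(v)>0$. By continuity, $H(a)\ge ce^{D/\e}$. By \eqref{volterra}, $1/\alpha\ge\phi_\theta(y_\e)\ge\theta H(a)$. Hence $\theta\le Ce^{-D/\e}$.

By uniform continuity we can divide $[y_\e,x_0]$ into $n$ intervals on which $V$ oscillates by at most $D/4$, with $n$ independent of $\e$. Let $[y,z]$ be one of them, and put $r_\theta=\phi_\theta(y)/\phi_\theta(z)$. Splitting the inner integral of \eqref{volterra} at $z$, we obtain for every $\theta>0$
\[
1+\theta J(\theta)\le r_\theta\le1+\theta J(\theta)+\theta h\,r_\theta,
\qquad J(\theta):=\int_y^zs(u)du\int_z^R\E_v\big[e^{-\theta T^R_z}\big]m(v)dv,
\]
where $h=C\e^{-1}e^{D/(2\e)}$ bounds $\int_y^zs\int_y^zm$. The function $J$ is non-increasing. Therefore, for $K\ge1$,
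\[
(1-K\theta h)\,r_{K\theta}\le1+K\theta J(\theta)\le Kr_\theta.
\]
For $\theta=1/t_\e$ we have $\theta h\to0$. Multiplying over the $n$ intervals gives $\liminf\E e^{-K\theta T}\ge\alpha K^{-n}$. On the other hand, $\limsup\E e^{-K\theta T}\le e^{-K/2}$ by the first assumption. This is a contradiction for large $K$.
\end{proof}

\section{The General Case}\label{gencase}

Our link between mixing and hitting is the following inequality, proved in Lemma \ref{sand}. For $y\le x_0$ and $t\in\R$,
\begin{equation}\label{sandwich}
\mu^\e([y,x_0])\,\PP(T_y\le t)\le1-d_\e(t)\le\PP(T_y\le t)+\mu^\e([y,\infty)).
\end{equation}

\begin{proposition}[Windows and Hitting Times]\label{hit}
Assume that $\mu^\e([x_0,\infty))\to0$ and $w_\e=o(t_\e)$. There is window cut-off at $(t_\e,w_\e)$ if and only if $T_{q(p)}-t_\e=\OP(w_\e)$ for every $p\in(0,1)$.
\end{proposition}

\begin{proof}
For $y=q(p)$, both measures in \eqref{sandwich} tend to $1-p$. The ``if'' part follows by using the left inequality at $t_\e+cw$ with $p$ close to $0$, and the right inequality at $t_\e-cw$ with $p$ close to $1$.

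Assume now window cut-off. The left inequality gives
\begin{equation}\label{left}
\lim_{c\to\infty}\limsup_{\e\to0}\PP(T_{q(p)}\le t_\e-cw)=0\quad\text{for every }p.
\end{equation}
For the upper tail, fix $p$ and $0<\delta<\min(p/4,1-p)$. Put $y=q(p)$ and $z=q(1-\delta)$, so that $y<z<x_0$ for small $\e$. Choose $c$ such that, for small $\e$,
\[
\PP(T_z\le t_\e-cw)\le\delta\quad\text{and}\quad d_\e(t_\e+cw)\le\delta.
\]
By \eqref{sandwich}, $\PP(T_y\le t_\e+cw)\ge p-\delta$. The strong Markov property at $T_z$ then gives $\PP_z(T_y\le2cw)\ge p-2\delta\ge p/2$. A path from $z$ to $y$ visits every point in between, so $\PP_x(T_y\le2cw)\ge p/2$ for all $x\in[y,z]$.

Let $u_k=t_\e+(2k+1)cw$ for $k\ge0$. Since $d_\e(u_k)\le\delta$, we have $\PP(x^\e_{u_k}>z)\le2\delta$. By the Markov property,
\[
\PP(T_y>u_{k+1})\le(1-p/2)\PP(T_y>u_k)+2\delta.
\]
Hence $\PP(T_y>u_k)\le(1-p/2)^k+4\delta/p$, which is as small as we wish if $\delta$ is small and $k$ is large. Together with \eqref{left}, this proves the claim.
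\end{proof}

Let $x_*:=\inf\{a<x_0:V'\ge0\text{ on }[a,x_0]\}$, which is finite because $e^{-2V/\e}$ is integrable. Fix $\eta>0$ such that $V'>0$ on $[x_0-2\eta,x_0+\eta]$. The next lemma shows that each side of the equivalences in Theorem \ref{general} forces the Gibbs measure to be reachable without crossing a barrier.

\begin{lemma}[Localization]\label{loc}
Assume that there is cut-off at $t_\e$, or that the left side of \eqref{crit} is $o(t_\e)$ for every $p$. Then $\mu^\e([a,x_0-\eta])\to1$ for every $a<x_*$.
\end{lemma}

\begin{proof}
The minimum of $V$ on $[x_0-\eta,x_0+\eta]$ is larger than its maximum on $[x_0-2\eta,x_0-3\eta/2]$. So $\mu^\e([x_0-\eta,x_0+\eta])\to0$. Note also that each $q(p)$ is bounded, by tightness.

Assume cut-off. Suppose that $\mu^\e((-\infty,a])\ge2p>0$ along a sequence, and put $y=q(p)\le a$. By \eqref{sandwich},
\[
p\,\PP(T_y\le t_\e/2)\le1-d_\e(t_\e/2)\to0,\qquad \PP(T_y\le2t_\e)\ge p-d_\e(2t_\e)\to p.
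\]
This contradicts Proposition \ref{barrier}. Since $V(x_0+\eta)>V(x_0)$, the same argument applied to $-x^\e$ shows that $\mu^\e([x_0+\eta,\infty))\to0$.

Assume now the second hypothesis, and fix $p$. For small $\e$ we have $H(q(p))>0$, so $q(p)<x_0$. By Chebyshev's inequality, $\Tb_{q(p)}/t_\e\to1$ in probability. By Proposition \ref{barrier}, $q(p)>a$ for small $\e$. Since $p$ is arbitrary, the lemma follows.
\end{proof}

Once the barriers are excluded, the reflection has a negligible effect.

\begin{lemma}[Removing the Reflection]\label{remove}
There is $a<x_*$ such that, for every choice of $y=y_\e\in[a,x_0-\eta]$,
\[
0\le T_y-\Tb_y=\OP(\e)\quad\text{and}\quad\Sigma(y)\ge c\sqrt\e.
\]
\end{lemma}

\begin{proof}
Since $V(x_*)<V(x_0)$, we can choose $a<x_*$ with $V<V(x_0)$ on $[a,x_0)$. Put $x_1=x_0+\eta$. As $V'(x_0)>0$, the quotient $(V(u)-V(x_0))/(u-x_0)$ is bounded below on $[a,x_1]$ by a positive constant. Therefore
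\[
\int_a^{x_0}s\le C\e\,s(x_0),\qquad\int_{x_0}^{x_1}s\ge\eta\,s(x_0),\qquad\int_{x_0}^{x_1}m\le\frac C{s(x_0)}.
\]
It follows that $\PP(T_{x_1}<T_a)=\int_a^{x_0}s\big/\int_a^{x_1}s\to0$. By the formula for the Green function, the expected time spent in $[x_0,x_1]$ before leaving $(a,x_1)$ is
\[
\int_{x_0}^{x_1}\frac{\int_a^{x_0}s\int_v^{x_1}s}{\int_a^{x_1}s}\,m(v)dv\le\int_a^{x_0}s\int_{x_0}^{x_1}m\le C\e.
\]
Hence $T_y-\Tb_y\le T_a-\Tb_a=\OP(\e)$.

Finally, $[x_0-\eta,x_0]$ contains $\lfloor\eta/\e\rfloor$ disjoint intervals of length $\e$, and $V$ oscillates by $O(\e)$ on each. The points of $D(y)$ with all four coordinates in a given one of them contribute at least $c\e^2$ to $\Sigma(y)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Under either of the two conditions in $i)$, Lemma \ref{loc} applies. So Proposition \ref{hit} is available, and so is Lemma \ref{remove} with $y=q(p)$.

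If \eqref{crit} holds, then $w\ge c\sqrt\e$. Lemmas \ref{refl} and \ref{remove} give $T_{q(p)}-t_\e=\OP(w)$, and there is window cut-off.

Conversely, window cut-off gives $\Tb_{q(p)}-t_\e=\OP(w+\e)$. By Lemma \ref{refl}, the left side of \eqref{crit} is $O(w+\e)$. It is also at least $c\sqrt\e$. Thus $\e=o(w)$ and \eqref{crit} holds.

Item $ii)$ follows from $i)$ and Lemma \ref{diag}.
\end{proof}

\section{One Well Potential}\label{onewell}

We now combine Theorem \ref{general} with the estimates of Appendix \ref{apB}.

\begin{proof}[Proof of Theorem \ref{well}]
We begin with $ii)$. Since $\Tb_y$ is monotone in $y$,
\begin{equation}\label{L1}
\E|\Tb_y-\Tb_0|=|H(y)-H(0)|.
\end{equation}
By item $i)$ of Lemma \ref{quant}, condition \eqref{crit} implies that $q(p)^2=O(\e w)$ for every $p$. So we may assume this bound in both directions. Item $ii)$ of the same lemma and \eqref{L1} then give $\Tb_{q(p)}-\Tb_0=\OP(w)$. By item $iv)$ of Lemma \ref{refl}, condition \eqref{crit} is therefore equivalent to $|H(0)-t_\e|+\Sigma(0)=O(w)$. In view of \eqref{orders}, this proves $ii)$.

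By $ii)$, \eqref{orders} and Lemma \ref{diag}, there is cut-off at $t_\e$ if and only if $t_\e\sim H(0)$ and $\|\ell\|_4+|q(p)|=o(\|\ell\|_2)$ for every $p$. Since $\|\ell\|_\infty^2\le\|\ell\|_4^2\le\|\ell\|_\infty\|\ell\|_2$, this is $i)$.

For $iii)$, apply Lemma \ref{refl} with $y=0$. By Lemma \ref{shells},
\begin{equation}\label{beta}
\beta_1\asymp\|\ell\|_\infty^2/\e.
\end{equation}
So $\beta_1=o(\Sigma(0))$, and $(\Tb_0-H(0))/\Sigma(0)$ converges in law to $Z$ by Lyapunov's central limit theorem. By \eqref{L1} and Lemma \ref{quant}, we can replace $\Tb_0$ by $\Tb_{q(p)}$. There is cut-off by $i)$, so Lemmas \ref{loc} and \ref{remove} allow us to replace it by $T_{q(p)}$. By \eqref{sandwich}, every limit point of $1-d_\e(H(0)+b\Sigma(0))$ lies between $(1-p)\PP(Z\le b)$ and $\PP(Z\le b)+1-p$. We let $p\to0$ in the first bound and $p\to1$ in the second. Since also $\Sigma(0)=o(H(0))$, this proves $iii)$.

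For $iv)$, let $f$ be the density of $\mu^\e$. Item $ii)$ of Lemma \ref{shells} says that $\mu^\e([u,x_0])\le3\|\ell\|_\infty f(u)$ for $0\le u\le x_0$. Integration gives $\int_0^{x_0}uf(u)du\le3\|\ell\|_\infty$. By Markov's inequality and symmetry, $q(p)=O(\|\ell\|_\infty)$. So the terms with $q(p)$ can be deleted.

Suppose finally that $V$ is even and that the profile $\PP(Z>b)$ occurs at $(t_\e,w)$. By $ii)$, $|t_\e-H(0)|+\Sigma(0)=O(w)$, and there is also window cut-off at $(H(0),\Sigma(0))$. Since $d_\e(t_\e)$ and $d_\e(t_\e+w)$ have limits in $(0,1)$, it follows that $w=O(\Sigma(0))$. If $\|\ell\|_\infty\ge c\|\ell\|_4$ along a sequence, then $\beta_1\ge cw$ by \eqref{beta}. By Chebyshev's inequality, $\sum_{j\ge2}\beta_jE_j\ge t_\e-Cw$ with probability at least $1/2$. By symmetry,
\[
d_\e(t)\ge\PP(x^\e_t>0)-\tfrac12=\tfrac12\PP(T_0>t)\ge\tfrac12\PP(\Tb_0>t).
\]
Taking $t=t_\e+bw$, we get $\PP(Z>b)\ge\frac14e^{-(b+C)/c}$ for all $b>0$. This is false for large $b$.
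\end{proof}

For an asymptotically quadratic well, we stop the process shortly before it reaches the bottom, and from there we compare it with an Ornstein--Uhlenbeck process. A comparison in law is enough, because by Lemma \ref{interval} the total variation distance is attained on an interval.

\begin{proof}[Proof of Theorem \ref{shift}]
\emph{Step 1: rescaling.} Put $U_\e(z)=2V(\sigma z)/\e$. By \eqref{Q} and the monotonicity of $V$ on each side of $0$, we have $U_\e(z)\to z^2/2$ locally uniformly. Also $V(2x)\ge2^{3/2}V(x)$ for small $|x|$. Iterating this inequality and using monotonicity, we get for small $\e$
\begin{equation}\label{potter}
U_\e(z)\ge c|z|^{3/2}\quad\text{whenever }|z|\ge1\text{ and }\sigma z\in[-\rho,x_0].
\end{equation}
Taking $z=x_0/\sigma$ gives $\sigma\ge c\e^{2/3}$, so $\e=o(w)$. By dominated convergence, the image of $\mu^\e$ under $x\mapsto x/\sigma$ converges to $\N(0,1)$. For the same reason, for fixed $K>0$,
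\begin{equation}\label{hK}
\frac{H(0)-H(K\sigma)}w=\int_0^K\!\!\int_u^{x_0/\sigma}e^{U_\e(u)-U_\e(v)}dv\,du\longrightarrow h(K):=\int_0^\infty\frac{1-e^{-Kr}}r\,e^{-r^2/2}dr.
\end{equation}
Since $\ln K=\int_0^\infty(e^{-r}-e^{-Kr})\frac{dr}r$, we have, as $K\to\infty$,
\[
h(K)-\ln K\to\int_0^\infty\big(e^{-r^2/2}-e^{-r}\big)\frac{dr}r=\lim_{a\downarrow0}\big(2^{a/2-1}\Gamma(a/2)-\Gamma(a)\big)=c_0.
\]
In particular $w=o(H(0))$. Moreover $a_k/\sigma\to2\sqrt k$ for each $k$. So, by Lemma \ref{shells}, condition \eqref{L} is equivalent to
\begin{equation}\label{L2}
\lim_{K\to\infty}\limsup_{\e\to0}\Sigma(K\sigma)/w=0.
\end{equation}

\emph{Step 2: the limit of the distance.} Let $z^{\e,K}_t$ denote the process $x^\e_{wt}/\sigma$ when $x^\e$ starts from $K\sigma$. Its generator is $\partial_z^2-U_\e'\partial_z$. Let $\mathrm d$ be the bounded Lipschitz distance between laws. By Lemma \ref{stone} and \eqref{hK}, for each integer $K\ge2$,
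\[
e_\e(K):=\sup_{0\le t\le2\ln K}\mathrm d\big(z_t^{\e,K},\N(Ke^{-t},1-e^{-2t})\big)+\Big|\frac{H(0)-H(K\sigma)}w-h(K)\Big|\to0.
\]
Hence there is $\overline K_\e\to\infty$ with $\overline K_\e\sigma\to0$ and $\max_{2\le K\le\overline K_\e}e_\e(K)\to0$. Consider any sequence $\e\to0$ and integers $K=K_\e\to\infty$ with $K_\e\le\overline K_\e$. Put
\[
\xi_\e:=\frac{T_{K\sigma}-t_\e}w+\ln K.
\]
By Lemma \ref{remove}, up to an error which tends to $0$ in probability,
\begin{equation}\label{xi}
\xi_\e=\frac{\Tb_{K\sigma}-H(K\sigma)}w+\frac{H(0)-c_0w-t_\e}w.
\end{equation}

Suppose that $\xi_\e$ converges in law to a finite variable $\xi$, which we take independent of $Z$. Given $\xi_\e$, on the event $|b-\xi_\e|\le\ln K$, the strong Markov property shows that $x^\e_{t_\e+bw}/\sigma$ has the law of $z^{\e,K}_t$ at $t=\ln K+b-\xi_\e$. So $x^\e_{t_\e+bw}/\sigma$ converges in law to $Z+e^{\xi-b}$. This limit and $\N(0,1)$ have no atoms, so the corresponding distribution functions converge uniformly. By Lemma \ref{interval},
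\begin{equation}\label{Gxi}
d_\e(t_\e+bw)\to G_\xi(b):=\sup_{I\text{ interval}}\big\{\PP(Z+e^{\xi-b}\in I)-\PP(Z\in I)\big\}.
\end{equation}

\emph{Step 3: sufficiency.} Assume \eqref{L2} and take $t_\e=H(0)-c_0w$. Since $\Sigma$ is monotone, $\Sigma(K_\e\sigma)=o(w)$. By \eqref{xi}, $\xi_\e\to0$ in probability. Now \eqref{Gxi} gives the profile $G_0=G$.

\emph{Step 4: necessity.} Assume that the profile $G$ occurs and that \eqref{L2} fails. Then we can choose the sequences of Step 2 so that $\Sigma(K_\e\sigma)\ge cw$. By Theorem \ref{well}, $|t_\e-H(0)|+\Sigma(0)=O(w)$. So $\xi_\e$ is tight by \eqref{xi}, and we may assume that it converges in law to some $\xi$. By item $iii)$ of Lemma \ref{refl}, $\xi$ is not constant. By \eqref{Gxi}, $G_\xi=G$.

Put $M=e^\xi$ and $F(r)=\norm{\N(r,1)-\N(0,1)}=\PP(|Z|\le r/2)$. The function $F$ is increasing and strictly concave on $[0,\infty)$. The choice $I=(0,\infty)$ in \eqref{Gxi} gives $F(r)\ge\frac12\E F(2Mr)$ for all $r>0$. Dividing by $r$ and letting $r\to0$, Fatou's lemma gives $\E M\le1$. By the strict Jensen inequality,
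\[
F(1)=G_\xi(0)\le\E F(M)<F(\E M)\le F(1),
\]
which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{det}]
In both cases $V$ is asymptotically quadratic, $V'(x)\ge cV(x)/x$ on $(0,x_0]$, and $U_\e'(z)\to z$ locally uniformly on $(0,\infty)$. In case $a)$ this follows from $V'(x)\sim V''(0)x$, and in case $b)$ from convexity. H\"older's inequality gives $\ell_k^4\le\e^3\int_{a_k}^{a_{k+1}}(V')^{-3}$. By \eqref{potter}, for $K\geq1$,
\[
\sum_{k\ge K}\ell_k^4\le C\e^3\int_{a_K}^{x_0}\frac{x^3}{V(x)^3}dx\le C\sigma^4\int_{a_K/\sigma}^\infty z^{-3/2}dz.
\]
Since $a_K/\sigma\to2\sqrt K$, condition \eqref{L} holds.

It remains to identify the time. For fixed $K>1$ we have $(\tau(\sigma)-\tau(K\sigma))/w=\int_1^Kdz/U'_\e(z)\to\ln K$. By Lemma \ref{travel}, $\limsup|H(K\sigma)-\tau(K\sigma)|/w\le C/K^2$. Together with \eqref{hK}, this gives
\[
\limsup_{\e\to0}\frac{|H(0)-c_0w-\tau(\sigma)|}w\le|h(K)-\ln K-c_0|+\frac C{K^2}.
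\]
We conclude by letting $K\to\infty$.
\end{proof}

\section{Convex and Multi-Well Potentials}\label{applications}

For convex potentials, cut-off can be read from the deterministic flow and the width of the well.

\begin{corollary}[Convex Potentials]\label{convex}
Let $V\in\mathcal C^1(\R)$ be convex, with $V(x)>V(0)=0$ for $x\ne0$. Define $r_\pm>0$ by $V(\pm r_\pm)=\e$, and put $r=r_++r_-$. There is cut-off if and only if $r^2=o(\e\,\tau(r_+))$, and then it occurs at $\tau(r_+)$. If $V$ is even, there is cut-off if and only if
\[
\lim_{x\downarrow0}\frac{\tau(2x)}{\tau(x)}=1.
\]
\end{corollary}

\begin{proof}
We have $V\le\e$ on $[-r_-,r_+]$, and $V(x)\ge\e|x|/r$ for $|x|\ge r$. So $V$ is a well, $q(p)=O(r)$ for every $p$, and the density of $\mu^\e$ is at most $e^2/r$. The last bound gives $q(2/3)-q(1/3)\ge cr$. By convexity, $\|\ell\|_\infty=\ell_0=r_+$. By Theorem \ref{well}, cut-off is thus equivalent to $r^2=o(\e H(0))$.

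Lemma \ref{shells} gives $0\le H(0)-H(r_+)\le6r_+^2/\e$. Since $V'(r_+)\ge\e/r_+$, Lemma \ref{travel} gives $H(r_+)=\tau(r_+)+O(r_+^2/\e)$. This proves the first assertion.

For even $V$ the condition reads $x^2/V(x)=o(\tau(x))$ as $x\downarrow0$. By convexity,
\[
\tau(x)-\tau(2x)\le\frac x{V'(x)}\le\frac{x^2}{V(x)}\le\frac{2x}{V'(x/2)}\le8\big(\tau(x/4)-\tau(x/2)\big),
\]
which proves the second assertion.
\end{proof}

A local form of cut-off for several wells is discussed in \cite[Section 5]{BJ}. For the distance to the true equilibrium and an analytic potential, the answer is the following.

\begin{corollary}[Analytic Potentials]\label{analytic}
Let $V$ be a real analytic confining potential with $V(x)\to\infty$ as $|x|\to\infty$, and let $x_\infty=\lim_{t\to\infty}\psi_t$. There is cut-off if and only if $x_\infty$ is the only global minimizer of $V$ and $V''(x_\infty)>0$. In that case there is profile cut-off with window $1/V''(x_\infty)$ and profile $G$.
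\end{corollary}

\begin{proof}
After a translation, sufficiency is case $a)$ of Corollary \ref{det}. Assume cut-off, and normalize so that $x_*=0=V(0)$. The zeros of $V'$ are isolated, so $V'<0$ on some interval $[-\rho,0)$. By Lemma \ref{loc}, $V$ is a well.

Let $n-1$ be the largest multiplicity of a zero of $V'$ in $[0,x_0]$, and suppose that $n\ge3$. Near that zero, $V$ varies by at most $\e$ on an interval of length $c\e^{1/n}$. So $\|\ell\|_\infty\ge c\e^{1/n}$. Let $\delta(x)$ be the distance from $x$ to the zeros of $V'$ in $[0,x_0]$, and let $A=\{x\in[0,x_0]:\delta(x)\le\e^{1/n}\}$. We split each shell into its parts inside and outside $A$, and apply the Cauchy--Schwarz inequality to the latter. Since $V'\ge c\,\delta^{n-1}$ on $[0,x_0]$,
\[
\|\ell\|_2^2\le2|A|^2+2\e\int_{[0,x_0]\setminus A}\frac{dx}{V'(x)}=O(\e^{2/n}).
\]
This contradicts Theorem \ref{well}. So all these zeros are simple. As $V'\ge0$ on $[0,x_0]$, it follows that $V'>0$ on $(0,x_0]$, $x_\infty=0$ and $V''(0)>0$.

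Consequently $\int_{-\rho}^{x_0}e^{-2V/\e}=O(\sqrt\e)$. A global minimizer other than $0$ would lie outside $[-\rho,x_0]$, and a small neighborhood of it would contribute at least $c\sqrt\e$ to $\int_\R e^{-2V/\e}$. This is impossible because $\mu^\e([-\rho,x_0])\to1$.
\end{proof}

In the examples below $V$ is even, $V(0)=0$, $x_0>0$ and $L:=\ln(1/\e)$.

\begin{example}[Powers]
Let $V(x)=|x|^\alpha$ with $\alpha>1$. Every complete shell has $\ell_k\asymp\e^{1/\alpha}(k+1)^{1/\alpha-1}$, and the number of shells is of order $1/\e$. By Theorem \ref{well}, there is cut-off if and only if $\alpha\le2$, in agreement with \cite{BJ} and \cite{BCJ}. The optimal window is $\e^{2/\alpha-1}$ for $4/3<\alpha\le2$, it is $\sqrt{\e L}$ for $\alpha=4/3$, and it is $\sqrt\e$ for $\alpha<4/3$. The profile $\PP(Z>b)$ occurs if and only if $\alpha\le4/3$. The exponent $4/3$ also appears in \cite{AB}, for a different distance.
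\end{example}

\begin{example}[A Degenerate Convex Potential]
Let $V'(x)=x/\ln(e+1/|x|)$. Then $V$ is convex, of class $\mathcal C^2$ and asymptotically quadratic, and $V''(0)=0$. By Corollary \ref{det} there is profile cut-off with profile $G$, time $t_\e\sim L^2/8$ and window $w_\e\sim L/2$.
\end{example}

\begin{example}[Terraces]
Let $\chi\ge0$ be a smooth function of period $1$ and mean $6$ which vanishes on $[0,1/2]$. For $x>0$ put
\[
V'(x)=x^5\chi(1/x)+e^{-1/x}.
\]
Then $V\in\mathcal C^3$, its only critical point is $0$, it grows at least linearly at infinity, and $V(x)\sim x^6$ as $x\to0$.

For each integer $n\in[L,2L]$ we have $V'\le\e$ on $[1/(n+\frac12),1/n]$, so half of this interval lies in a single shell. Hence $\|\ell\|_r^r\ge cL^{1-2r}$ for $r=2,4$. On the other hand, $V'\ge\sqrt\e$ on $[2/L,x_0]$, so a shell meets this set in length at most $\sqrt\e$. For small $\e$, no shell contains an interval $[1/(n+1),1/n]$ with $n\le L^2$, because $V$ increases by at least $cn^{-7}$ on it. It follows that $\|\ell\|_\infty=O(L^{-2})$ and
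\[
\|\ell\|_r^r\le\frac3L\|\ell\|_\infty^{r-1}+x_0\,\e^{(r-1)/2}=O(L^{1-2r}).
\]
Thus $\|\ell\|_4\asymp L^{-7/4}$ and $\|\ell\|_\infty=o(\|\ell\|_4)$. By Theorem \ref{well} there is profile cut-off with profile $\PP(Z>b)$, time $t_\e\asymp\e^{-1}L^{-3}$ and window $w_\e\asymp\e^{-1}L^{-7/2}$.
\end{example}

\appendix

\section{Properties of the Total Variation Distance on the Line}\label{apA}

Analogues of the next two lemmas for birth and death chains are used in \cite{CS} and \cite{DLP}.

\begin{lemma}\label{sand}
Inequality \eqref{sandwich} holds.
\end{lemma}

\begin{proof}
The case $t\le0$ is trivial. The right inequality follows from $d_\e(t)\ge\mu^\e((-\infty,y])-\PP(x^\e_t\le y)$. For the left one, let $\tilde x$ be a stationary copy of the diffusion, independent of $x^\e$. If $T_y\le t$, $\tilde x_0\le x_0$ and $\tilde x_{T_y}\ge y$, then the two paths meet by time $t$. Given $x^\e$, both $\tilde x_0$ and $\tilde x_{T_y}$ have law $\mu^\e$. So the last two events occur together with conditional probability at least $\mu^\e([y,x_0])$. Letting the paths move together after they meet, we obtain the claim from the coupling inequality.
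\end{proof}

\begin{lemma}[Intervals Suffice]\label{interval}
For $t>0$, $d_\e(t)$ is the supremum of $\PP(x^\e_t\in I)-\mu^\e(I)$ over all intervals $I$.
\end{lemma}

\begin{proof}
The diffusion has a continuous symmetric transition density $p_t(x,y)$ with respect to $\mu^\e$ \cite[Section 4.11]{IM}. It is enough to show that $\{y:p_t(x_0,y)>1\}$ is an interval.

Let $y_1<y_2<y_3$ and let $J$ be a bounded interval. Let $\alpha_i$, $\pi_i$, $\omega_i$ be the probabilities under $\PP_{y_i}$ that $x^\e_t$ is to the left of $J$, in $J$, and to the right of $J$. By stochastic monotonicity, $\alpha_i$ is non-increasing and $\omega_i$ is non-decreasing in $i$. By the theorem of S. Karlin \& J. McGregor \cite{KM}, the determinant with rows $(\alpha_i,\pi_i,\omega_i)$ is the probability that three independent copies, started from the $y_i$, end in these three sets without having met. Since each row sums to one, this gives
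\[
(\alpha_1-\alpha_2)(\omega_3-\omega_2)-(\omega_2-\omega_1)(\alpha_2-\alpha_3)\ge0.
\]
If $\pi_2<\min(\pi_1,\pi_3)$, then $\omega_2-\omega_1>\alpha_1-\alpha_2\ge0$ and $\alpha_2-\alpha_3>\omega_3-\omega_2\ge0$, a contradiction. So $\pi_2\ge\min(\pi_1,\pi_3)$. Dividing by $\mu^\e(J)$ and shrinking $J$ to $x_0$, we get $p_t(y_2,x_0)\ge\min(p_t(y_1,x_0),p_t(y_3,x_0))$. The claim follows by symmetry.
\end{proof}

\section{Quantitative Estimates for a Well}\label{apB}

In this appendix $V$ is a well.

\begin{lemma}[Shells]\label{shells}
The following hold with absolute constants.
\begin{itemize}
\item[$i)$] $H(a_k)\asymp\e^{-1}\sum_{i\ge k}\ell_i^2$ and $\Sigma(a_k)^2\asymp\e^{-2}\sum_{i\ge k}\ell_i^4$ for every $k\ge0$.
\item[$ii)$] For $z\in[0,x_0]$, the integrals of $u\mapsto e^{-2|V(u)-V(z)|/\e}$ over $[0,z]$ and over $[z,x_0]$ are each at most $3\|\ell\|_\infty$.
\item[$iii)$] $\sup_{0<z<x_0}\int_0^zs\int_z^{x_0}m\asymp\|\ell\|_\infty^2/\e$.
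\end{itemize}
\end{lemma}

\begin{proof}
On a shell, $V$ oscillates by at most $\e$. The lower bounds in $i)$ follow by keeping only the points whose coordinates all lie in the same shell.

For the upper bound on $\Sigma$, consider a point of $D(a_k)$ with coordinates in the shells $i_1,\dots,i_4$. Let $j$ be the difference between the largest and the smallest of these indices. By monotonicity,
\[
V(v_1)+V(v_2)-V(u_1)-V(u_2)\ge V(\max(v_1,v_2))-V(\min(u_1,u_2))\ge(j-1)\e.
\]
Using $\ell_{i_1}\ell_{i_2}\ell_{i_3}\ell_{i_4}\le\frac14(\ell_{i_1}^4+\dots+\ell_{i_4}^4)$, we obtain
\[
\Sigma(a_k)^2\le\frac4{\e^2}\sum_{i\ge k}\ell_i^4\sum_{j\ge0}(2j+1)^3e^{2-2j}.
\]
The same argument with two coordinates bounds $H$.

Summing over the shells, each integral in $ii)$ is at most $\|\ell\|_\infty(1+\sum_{j\ge0}e^{-2j})\le3\|\ell\|_\infty$. This also gives the upper bound in $iii)$. For the lower bound, take for $z$ the midpoint of a longest shell.
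\end{proof}

\begin{lemma}[Quantiles]\label{quant}
Fix $0<p\le1/3$ and put $Q(p):=\max(|q(p)|,|q(1-p)|)$. For small $\e$:
\begin{itemize}
\item[$i)$] $H(q(p))-H(q(1-p))\ge p\,Q(p)^2/(4\e)$.
\item[$ii)$] $|H(y)-H(0)|\le4Q(p/2)^2/(p\e)$ for every $y\in[q(p),q(1-p)]$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the density of $\mu^\e$. It is non-decreasing on $[-\rho,0]$ and non-increasing on $[0,x_0]$. For small $\e$, the points $q(p/2)$ and $q(1-p/2)$ lie in $[-\rho,x_0]$. We have
\begin{equation}\label{Hprime}
-H'(u)=\frac{2\,\mu^\e([u,x_0])}{\e f(u)},\qquad u<x_0.
\end{equation}

Let $I=[q(p),q(1-p)]$. For $u\in I$ we have $\mu^\e([u,x_0])\ge p/2$, and the Cauchy--Schwarz inequality gives $\int_I1/f\ge|I|^2$. So the left side of $i)$ is at least $p|I|^2/\e$. It remains to check that $Q(p)\le2|I|$. This is clear if $0\in I$. If $q(p)>0$, monotonicity of $f$ gives
\[
q(p)f(q(p))\le p\le1-2p\le|I|f(q(p)),
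\]
so $q(p)\le|I|$. The case $q(1-p)<0$ is symmetric.

For $ii)$, let $y\in I$. If $y>0$, then $p/2\le\mu^\e([y,q(1-p/2)])\le f(y)Q(p/2)$. If $y<0$, the interval $[q(p/2),y]$ gives the same bound. By \eqref{Hprime}, $|H(y)-H(0)|\le2|y|/(\e f(y))$, and $ii)$ follows.
\end{proof}

\begin{lemma}[Travel Time]\label{travel}
Assume that $V'>0$ on $(0,x_0]$, and that $V$ is convex on $[0,x_0]$ or satisfies $a)$ of Corollary \ref{det}. Then $|H(y)-\tau(y)|\le C\e/V'(y)^2$ for all $y\in(0,x_0)$.
\end{lemma}

\begin{proof}
Let $g=1/V'$. The supremum and the total variation of $g$ on $[y,x_0]$ are at most $Cg(y)$. In the convex case this holds because $g$ is non-increasing. In the other case it holds because $g(x)\asymp1/x$ and $|g'(x)|\le C/x^2$ almost everywhere. Integration by parts gives
\[
s(u)\int_u^{x_0}m(v)dv-g(u)=-\frac{s(u)}{s(x_0)}g(x_0)+\int_u^{x_0}\frac{s(u)}{s(v)}\,dg(v).
\]
Now integrate over $u\in[y,x_0]$ and use $\int_y^vs(u)du\le\frac\e2s(v)\sup_{[y,x_0]}g$.
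\end{proof}

\section{Tools}\label{apC}

\begin{lemma}\label{diag}~
\begin{itemize}
\item[$i)$] There is cut-off at $t_\e$ if and only if there is window cut-off at $(t_\e,w_\e)$ for some $w_\e$.
\item[$ii)$] Suppose that $0\le F_\e(p)\le F_\e(p')+F_\e(p'')$ whenever $0<p'\le p\le p''<1$. If $F_\e(p)=o(t_\e)$ for every $p$, then there is $w_\e=o(t_\e)$ such that $F_\e(p)=O(w_\e)$ for every $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Window cut-off implies cut-off because $d_\e$ is monotone. For the other claims, take $w_\e=t_\e/n_\e$ with $n_\e\to\infty$ slowly enough. In $i)$ we can arrange that $d_\e(t_\e-w_\e)\to1$ and $d_\e(t_\e+w_\e)\to0$. In $ii)$ we can arrange that $F_\e(1/n_\e)+F_\e(1-1/n_\e)\le w_\e$.
\end{proof}

\begin{theorem}[Hardy Inequality]\label{hardy}
Let $s$ and $m$ be positive and continuous on $[y,x_0]$, and let $B=\sup_{z}\int_y^zs\int_z^{x_0}m$. The best constant $A$ such that $\int_y^{x_0}f^2m\le A\int_y^{x_0}f'^2/s$ for all absolutely continuous $f$ with $f(y)=0$ satisfies $B\le A\le4B$.
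\end{theorem}

For the proof, see B. Muckenhoupt \cite{M}. The last lemma is a simple case of a theorem of C. Stone \cite{St}.

\begin{lemma}\label{stone}
Let $U_\e\in\mathcal C^1(\R)$ converge locally uniformly to $U_0(z)=z^2/2$, with $e^{-U_\e}$ integrable. The diffusion with generator $\partial_z^2-U_\e'\partial_z$ started from $K$ converges in law, in $\mathcal C([0,\infty))$, to the Ornstein--Uhlenbeck process whose law at time $t$ is $\N(Ke^{-t},1-e^{-2t})$.
\end{lemma}

\begin{proof}
For $\e\ge0$, the function $S_\e(z)=\int_0^ze^{U_\e}$ is a homeomorphism of $\R$. Given a Brownian motion $W$, put
\[
Y^\e_r=S_\e^{-1}(S_\e(K)+W_r),\qquad A_\e(r)=\frac12\int_0^re^{-2U_\e(Y_u^\e)}du.
\]
Since $W$ is recurrent, $A_\e$ is a homeomorphism of $[0,\infty)$. The diffusion has the law of $Y^\e\circ A_\e^{-1}$ \cite[Section 5.5]{KS}. Almost surely, $S_\e$, $S_\e^{-1}$, $Y^\e$, $A_\e$ and $A_\e^{-1}$ converge locally uniformly to their values at $\e=0$. Hence so does $Y^\e\circ A_\e^{-1}$.
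\end{proof}

\end{document}
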